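\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
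\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title[Quantum reduction in stages]{Quantum reduction in stages and\\ functoriality of the quantum Kirwan map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quantum reduction in stages conjecture of Nguyen, Woodward and Ziltener. Let a reductive group act on a smooth polarized variety that is projective over an affine variety. For any two nested normal subgroups with orbifold quotients we construct a quantum Kirwan morphism between the equivariant orbifold quantum cohomologies of the quotients. We show that these morphisms of CohFT algebras compose, and that a chain of subgroups of any length gives a commutative simplex. No positivity is assumed. The main step is a properness theorem for gauged maps with several scalings whose ratios may degenerate.
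\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quotient by a reductive group $K$ can be formed in two steps, first by a normal subgroup $G$ and then by $K/G$. The Kirwan maps \cite{Ki} of the two steps compose to the Kirwan map of $K$, because all three are restrictions to open substacks. In quantum cohomology, restriction has to be corrected by counts of affine vortices, as was found by Gaio--Salamon \cite{GS} and Ziltener \cite{Zi}. Nguyen--Woodward--Ziltener \cite{NWZ} introduced \emph{morphisms of CohFT algebras} to organize these counts, and Woodward \cite{Wo} constructed the resulting \emph{quantum Kirwan morphism}. It is a non-linear map which generalizes the mirror map, and it is far from evident that such maps compose. The \emph{quantum reduction in stages} conjecture \cite[Section 3.4]{NWZ} asserts that they do. If $X$ is a smooth polarized projective $K$-variety and both quotients are locally free, then
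\[
QH_K(X)\longrightarrow QH_{K/G}(X\qu G)\longrightarrow QH(X\qu K)
\]
and the quantum Kirwan morphism of $K$ should form a commutative triangle of CohFT algebras. Longer chains of subgroups should give commutative simplices.

In this paper we prove the conjecture, for chains of any length (Theorem \ref{main}). The groups may be non-abelian or disconnected, and $X$ need only be projective over an affine variety, so that linear actions are included. Since $X\qu G$ is usually an orbifold, the second arrow above has an orbifold source. We construct the quantum Kirwan morphism in that generality and prove its splitting axiom. Thus $G\mapsto QH_{K/G}(X\qu G)$ is functorial on the normal subgroups with orbifold quotient. As consequences, reductions by commuting groups can be made in either order, and the quantum Kirwan map of any torus is a composite of quantum Kirwan maps of circles. For an arbitrary toric orbifold, the quantum Kirwan map to a point takes the value of the Givental--Hori--Vafa potential at the mirror point.

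The plan of comparing two fibers of a moduli space with two scalings was proposed in \cite{NWZ}, and it parallels the proof of the adiabatic limit theorem in \cite{Wo}. What it needs is a moduli stack that remains proper when the ratio of the scalings degenerates, together with a computation of the virtual class of the degenerate fiber. Our stack is defined by a \emph{level function} on the domain: a point of level $j$ must map to the semistable locus of the $j$-th subgroup. We construct limits one level at a time, each time solving a stable reduction problem in an orbifold fibration over the curve obtained at the previous level. For one scaling and a variety as source, properness is due to Gonz\'alez--Solis--Woodward \cite{GSW}. The idea of combining stable reduction with extension of bundles over surfaces comes from that paper and from Ciocan-Fontanine--Kim--Maulik \cite{CKM}. The gluing of virtual classes follows Behrend \cite{Be} and Abramovich--Graber--Vistoli \cite{AGV}. A different compatibility of the quantum Kirwan map, with shift operators, was proved recently by Gonz\'alez \cite{Go}, also by comparing fibers of a family of scaled maps.

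We work algebraically over $\C$, and do not treat general Hamiltonian manifolds or quotients with strictly semistable points. Cohomology has rational coefficients, and Koszul signs are suppressed.

\section{Multiply scaled curves and compositions}\label{curves}

In this section we construct the stack of domains, compute some of its divisors, and recall the algebraic definitions.

A \emph{rooted curve} is a connected projective nodal curve $C$ of genus zero with distinct smooth points $z_0,\dots,z_n$. We call $z_0$ the \emph{root} and the other points \emph{markings}. The root, the markings and the nodes are the \emph{special points}. Rooted curves form a smooth algebraic stack $\fM_n$ of dimension $n-2$. Each irreducible component $C_v$ has a \emph{root point} $w_v$, which is either $z_0$ or the node leading towards $z_0$. In the second case $C_v$ is a \emph{child} of the other component through $w_v$. An \emph{affine coordinate} on $C_v$ is an isomorphism $C_v-\{w_v\}\to\bA^1$.

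\begin{definition}\label{scaled} {\rm (Scaled curves and levels)}
An \emph{$s$-scaled curve} is a rooted curve with sections $\lambda_1,\dots,\lambda_s$ of $\P(\omega_C(z_0)\oplus\cO_C)$ and scalars $\eps_1,\dots,\eps_{s-1}$ such that the following hold.
\begin{enumerate}
\item On each component, $\lambda_j$ is identically $0$, identically $\infty$, or equal to $dx$ for an affine coordinate $x$. In the last case $\lambda_j$ is \emph{non-degenerate} on the component.
\item $\lambda_j(z_0)=\infty$, and $\lambda_j(z_a)\ne\infty$ for $a\ge1$.
\item If $\eps_j\neq0$ then $\lambda_{j+1}=\eps_j\lambda_j$. If $\eps_j=0$ then on each component $\lambda_j\equiv\infty$ or $\lambda_{j+1}\equiv0$.
\end{enumerate}
The \emph{level} $\ell(x)$ of a point $x$ is the number of $j$ with $\lambda_j(x)=\infty$. For a component $C_v$ we write $\ell^+(v)=\ell(w_v)$, and we write $\ell^-(v)$ for the common level of its other points.
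\end{definition}

By (3), $\ell(x)\geq j$ if and only if $\lambda_j(x)=\infty$. The scalings that are non-degenerate on $C_v$ are those with $\ell^-(v)<j\le\ell^+(v)$. At a node each $\lambda_j$ has the value $0$ or $\infty$. So along a path leaving the root, $\lambda_j$ is first infinite, then non-degenerate on one component, and then zero, for as long as the path lasts. This is the monotonicity condition of \cite{NWZ}. A $0$-scaled curve is just a rooted curve, and for $s\le 1$ the space $\bA^{s-1}$ of values of $\eps$ is understood to be a point.

Rooted curves with arbitrary $\eps$ and arbitrary sections $\lambda_j$ that are finite at the markings form an algebraic stack. Let $\fS^\circ_{n,s}$ be its locus of smooth $s$-scaled curves on which all scalings are non-degenerate. Let $\fS_{n,s}$ be the closure of this locus, with the reduced structure. It is integral of dimension $n+s-2$.

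\begin{remark}\label{discs} {\rm (Models as sets of discs)}
Let $R=k[[t]]$ with $k\supset\C$ algebraically closed, and let $F$ be its fraction field. We pass to finite extensions of $F$ without comment. A \emph{disc} is a closed disc $\{|z-a|\le|b|\}$ with $a\in F$ and $b\in F^\times$. Its \emph{residue classes} are its maximal open subdiscs. The \emph{join} of two discs or points is the smallest disc containing both.

Rooted curves over $R$ with generic fiber $(\P^1_F,\infty,z_1,\dots,z_n)$, which we call \emph{models}, correspond to finite non-empty sets of discs that contain all joins among their members and the markings. The disc above corresponds to a component of the special fiber with affine coordinate $(z-a)/b$. The points of this component, other than its root point, are the residue classes of the disc. We identify components with discs, and speak of their radii.
\end{remark}

\begin{lemma}\label{limit} {\rm (Limits of a scaling)}
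Let $\lambda=c\,dz$ with $c\in F^\times$, and put $\rho=1/|c|$. Then $\lambda$ extends over a model, with finite values at the markings, if and only if every marking and every component of radius less than $\rho$ lies in a disc of the model of radius $\rho$. In that case $\lambda$ is infinite, non-degenerate or zero on a component according as its radius is greater than, equal to or less than $\rho$.
\end{lemma}

\begin{proof}
In the coordinate $x=(z-a)/b$ we have $\lambda=cb\,dx$. So $\lambda$ extends away from the root and the nodes, with the stated values. At the root put $w=1/x$. Then $\lambda=-(cb/w)\,dw/w$, which extends if and only if $|cb|\ge1$. At a node with equation $xy=\delta$, the child has radius $|b\delta|$ and $\lambda=cbx\,dx/x$. The function $cbx$ is indeterminate at the node exactly when it has a pole along one branch and a zero along the other, that is, when $|b\delta|<\rho<|b|$. The lemma follows.
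\end{proof}

\begin{proposition}\label{points} {\rm (Points of the stack of domains)}
The geometric points of $\fS_{n,s}$ are the $s$-scaled curves.
\end{proposition}

\begin{proof}
A point of the closure is the special fiber of a model with generic fiber in $\fS^\circ_{n,s}$. If $\rho_j$ is the radius attached to $\lambda_j$, then $|\eps_j|=\rho_j/\rho_{j+1}\le 1$. Lemma \ref{limit} gives the conditions of Definition \ref{scaled}.

Conversely, let an $s$-scaled curve be given. By monotonicity we can choose integers $h(v)$, strictly increasing away from the root, and $h_1\ge\dots\ge h_s$, with the following properties. We have $h_j=h_{j+1}$ exactly when $\eps_j\ne0$, and $\lambda_j$ is infinite, non-degenerate or zero on $C_v$ according as $h(v)<h_j$, $h(v)=h_j$ or $h(v)>h_j$. Choose non-zero constants $c_j$ with $c_{j+1}=\eps_jc_j$ whenever $\eps_j\ne0$. Choose affine coordinates $x_v$ with $\lambda_j=c_j\,dx_v$ wherever $\lambda_j$ is non-degenerate. If the child $C_w$ is attached at $x_v=y_w$, smooth the node by $x_v=y_w+t^{h(w)-h(v)}x_w$. The forms $c_jt^{h(v)-h_j}dx_v$ do not depend on $v$. They define a family in $\fS_{n,s}^\circ$ with the given limit.
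\end{proof}

\begin{remark}\label{stab} {\rm (Stabilization)}
An $s$-scaled curve is \emph{stable} if every component has at least three special points, or two special points and a non-degenerate scaling. For $n,s\ge1$ let $\ol M_{n,s}$ be the set of stable curves. The complexified multiplihedron $\ol M_{n,1}$ is embedded in a product of projective lines by the cross-ratios and the periods $\int_{z_a}^{z_b}\lambda$; see \cite{MW,NWZ}. A stable $s$-scaled curve is determined by $\eps$ and its $s$ images in $\ol M_{n,1}$, so we regard $\ol M_{n,s}$ as a subspace of $\ol M_{n,1}^{\,s}\times\bA^{s-1}$. It is the part of the space $\ol M_{n,s}(\bA)$ of \cite{NWZ} on which the ratios $\lambda_{j+1}/\lambda_j$ are finite. We take $\ol M_{0,s}$ to be a point, and $\ol M_{n,0}$ to be the Grothendieck--Knudsen space of curves with $n+1$ points.

Collapsing unstable components defines a map $f:\fS_{n,s}\to\ol M_{n,s}$, and its coordinates are morphisms. Only the periods need an argument. There is a morphism $x$ from the universal curve to $\P^1$ which sends $z_0,z_a,z_b$ to $\infty,0,1$ and contracts all but one component of each fiber. The period is the value of $\lambda_j/dx$ along a local section through a general point of that component.
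\end{remark}

\begin{definition}\label{gluing} {\rm (Gluing morphisms)}
For $I\subset\{1,\dots,n\}$, let
\[
\gamma_I:\fS_{n-|I|+1,1}\times\fS_{|I|,0}\to\fS_{n,1}
\]
attach the root of the second curve to a marking of the first, and extend the scaling by zero. For $s\geq 1$ and a decomposition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_k$ in which empty parts are allowed, let
\[
\gamma_{I_1,\dots,I_k}:\fS_{k,s-1}\times\prod_{a=1}^k\fS_{|I_a|,1}\to\fS_{n,s}
\]
attach $k$ \emph{lower} curves to the markings of an \emph{upper} curve. The scalings of the lower curves give $\lambda_1$, which is extended by $\infty$. The scalings of the upper curve give $\lambda_2,\dots,\lambda_s$, which are extended by zero. If $s\geq2$ we put $\eps_1=0$. For $\gamma_I$ we also call the two curves upper and lower.
\end{definition}

These morphisms land in $\fS_{n,s}$ by Proposition \ref{points}, since their sources are reduced. They are representable and quasi-finite. They are also proper, because the chosen nodes persist under specialization and the family can be cut along them. Hence they are finite.

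If $P$ is an unordered partition of $\{1,\dots,n\}$ into non-empty sets and $m\ge0$, we write $\gamma_{P,m}$ for the morphism given by $P$ together with $m$ empty parts. Let $\fD_I$ and $\fD_{P,m}$ be the images of $\gamma_I$ and $\gamma_{P,m}$. Under stabilization the gluing morphisms descend to maps $\iota_I$ and $\iota_{P,m}$ of the spaces $\ol M$, whenever these spaces are defined. The map $\iota_{P,m}$ forgets the last $m$ markings of the upper curve and then glues. For $s=1$, $|I|\ge2$ and $|P|\ge2$, the images of $\iota_I$ and $\iota_{P,0}$ are the boundary divisors $D_I$ and $D_P$ of $\ol M_{n,1}$.

\begin{proposition}\label{divisors} {\rm (Multiplicities of boundary divisors)}
The stacks $\fD_I$ and $\fD_{P,m}$ are prime divisors, over which $\gamma_I$ has degree $1$ and $\gamma_{P,m}$ has degree $m!$. Furthermore:
\begin{enumerate}
\item If $s\ge2$, the divisor of $\eps_1$ is $\sum_{P,m}\fD_{P,m}$.
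\item If $D=\sum n_ID_I+\sum n_PD_P$ is Cartier on $\ol M_{n,1}$, then
\[
f^*D=\sum_I n_I\fD_I+\sum_{P,m}n_P\fD_{P,m}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Stratify $\fS_{n,s}$ by combinatorial type. Over the corresponding stratum of $\fM_n$ there is one parameter for each non-zero $\eps_j$, and one for each component with a non-degenerate scaling. So for $s\ge 1$ a stratum has codimension
\[
\#\{j:\eps_j=0\}+\#\{\text{components with no non-degenerate scaling}\}.
\]
The strata of codimension one in $\{\eps_1=0\}$, and all strata of codimension one when $s=1$, are therefore obtained by gluing smooth curves with non-degenerate scalings as in Definition \ref{gluing}. A preimage of a point of such a stratum is an ordering of the $m$ unmarked lower curves. This gives the degrees.

Near a point of such a stratum choose a smooth chart $B\to\fM_n$, with coordinates $x$ on the upper component and $x_a$ on the lower ones. They are related by $x=y_a+\delta_ax_a$, where the $\delta_a$ are part of a coordinate system on $B$.

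Consider $\fD_{P,m}$. Evaluating along local sections through general points of the components gives a regular function $e=dx/\lambda_1$ and units $c_a=\lambda_1/dx_a$. If $s\ge2$ it also gives a unit $c=\lambda_2/dx$. The relations
\[
\delta_a=ec_a,\qquad \eps_1=ec\quad(\text{the latter if }s\ge2)
\]
hold on $\fS^\circ_{n,s}$, hence everywhere. We obtain a morphism from an open subset of $\fS_{n,s}\times_{\fM_n}B$ to the smooth variety over $B$ with coordinates $e,c_a,c,\eps$ subject to these relations. The formulas $\lambda_1=dx/e$, $\lambda_2=c\,dx$ and $\lambda_{j+1}=\eps_j\lambda_j$ for $j\geq 2$ define its inverse. So $\fS_{n,s}$ is smooth there, and $\fD_{P,m}$ has the equation $e=0$. This proves (1). It also shows that the period between markings in different parts of $P$ has a simple pole along $\fD_{P,m}$.

For $\fD_I$ the same argument gives the chart $B\times\C^\times$, with the coordinate $\lambda_1/dx$ on the second factor. The period between two markings in $I$ is a unit times $\delta_1$.

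These periods, or their inverses, are also local equations for $D_I$ and $D_P$ at general points \cite{MW}. The remaining divisors, with $|I|\le1$ or $|P|\le1$, are sent generically into the interior of $\ol M_{n,1}$. This proves (2).
\end{proof}

We now recall the algebra from \cite{NWZ}. A CohFT algebra $V$ has structure maps $\mu_V^n:V^n\times H(\ol M_{n,0})\to V$ for $n\geq 2$. Suppose that we are given symmetric multilinear maps $\phi^n:U^n\times H(\ol M_{n,1})\to V$ and $\psi^n:V^n\times H(\ol M_{n,s-1})\to W$. For $P=\{I_1,\dots,I_r\}$ and $\beta\in H(\ol M_{n,s})$ put
\begin{multline}\label{circP}
(\psi\circ_P\phi)(\alpha;\beta)=\\
\sum_{m\ge0}\frac1{m!}\,\psi^{r+m}\big(\phi(\alpha_{I_1};\cdot),\dots,\phi(\alpha_{I_r};\cdot),\phi^0,\dots,\phi^0;\cdot\big)(\iota_{P,m}^*\beta).
\end{multline}
Here $\alpha_I=(\alpha_a)_{a\in I}$, the dots receive the K\"unneth components of $\iota_{P,m}^*\beta$, and $\phi^0\in V$ is the \emph{curvature}. In our application the curvature has positive filtration degree, so the sum converges.

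\begin{definition}\label{algebra} {\rm (Morphisms and commutative simplices)}
\begin{enumerate}
\item The family $\phi$ is a \emph{morphism of CohFT algebras} if, for every Cartier divisor $\sum n_ID_I+\sum n_PD_P$ on $\ol M_{n,1}$ with class $\delta$,
\[
\phi(\alpha;\beta\cup\delta)=\sum_In_I\,\phi\big(\mu_U(\alpha_I;\cdot),\alpha_{I^c};\cdot\big)(\iota_I^*\beta)+\sum_Pn_P\,(\mu_V\circ_P\phi)(\alpha;\beta).
\]
\item Put $\psi\circ\phi=\sum_P\psi\circ_P\phi$, where $P$ runs over all partitions. By iteration, $t$ composable morphisms have a composite, which accepts classes in $H(\ol M_{n,t})$.
\item Let morphisms $\phi_{ij}:U_i\to U_j$ be given for $0\le i<j\le s$. A chain $i=j_0<\dots<j_t=j$ determines an embedding $\ol M_{n,t}\to\ol M_{n,j-i}$, which repeats the $b$-th scaling $j_b-j_{b-1}$ times. By restriction, the composite of the morphisms along the chain accepts classes in $H(\ol M_{n,j-i})$. The $\phi_{ij}$ form a \emph{commutative simplex} if, for each $i<j$, the resulting maps do not depend on the chain.
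\end{enumerate}
\end{definition}

For $s=2$ the condition reads $\phi_{02}(\alpha;\beta|_{\eps_1=1})=(\phi_{12}\circ\phi_{01})(\alpha;\beta)$. Taking for $\beta$ the classes restricted from $\ol M_{n,2}(\bA)$, we recover the commutative triangles of \cite{NWZ}.

\section{Quantum Kirwan morphisms for a chain of subgroups}

\subsection{Gauged maps with levels}

Let $K$ be a complex reductive group. Let $X$ be a smooth $K$-variety, projective over an affine variety, with an ample $K$-linearized line bundle $L$. Fix closed normal subgroups
\[
G_0\subset G_1\subset\dots\subset G_s\subset K,
\]
and put $K_j=K/G_j$. The $G_j$-semistable locus $X_j$ is $K$-invariant, and $X_0\supset\dots\supset X_s$. \emph{We assume that $G_j$ acts on $X_j$ with finite stabilizers for every $j$.} Then $Y_j=X\qu G_j=[X_j/G_j]$ is a smooth separated Deligne--Mumford stack. Its coarse space is projective over $A_j=\Spec\cO(X)^{G_j}$. Put
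\[
\cX_j=[X_j/K]=[Y_j/K_j],\qquad \cA_j=[A_j/K_j].
\]
There is a morphism $\cX_0\to\cA_j$, and its restriction to the open substack $\cX_j$ is proper.

Let $\ol I_j$ be the quotient by $K_j$ of the rigidified inertia stack of $Y_j$. It is smooth. It classifies representable maps from $\mu_r$-gerbes to $\cX_j$, for $r\geq 1$, under which $\mu_r$ maps trivially to $K_j$. We view $r$ as a locally constant function on it. The \emph{energy} of $d\in H_2^K(X,\Q)$ is $\langle c_1^K(L),d\rangle$. Let
\[
U_j=QH_{K_j}(Y_j)
\]
be the space of series $\sum_d a_dq^d$ with $a_d\in H(\ol I_j)$ that have finitely many terms below each energy. It is filtered by energy. Equivariant orbifold Gromov--Witten theory \cite{AGV} makes it a CohFT algebra over the Novikov ring.

\begin{definition}\label{gauged} {\rm (Stable gauged maps for a chain)}
A \emph{stable gauged map} consists of an $s$-scaled curve $C$, a balanced twisted curve $\cC$ with coarse space $C$ and stack structure only at special points, and a representable morphism $u:\cC\to\cX_0$. They are required to satisfy the following conditions.
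\begin{enumerate}
\item {\rm (Points)} If $x$ has level $j$, then $u(x)\in\cX_j$, and the isotropy group of $x$ maps trivially to $K_j$.
\item {\rm (Components)} If $\ell^+(v)=j$, then the $K_j$-bundle induced by $u$ is trivial on $\cC_v$.
\item {\rm (Stability)} A component of energy zero has at least three special points, or two special points and a non-degenerate scaling.
\end{enumerate}
We write $\cM_n(d)$ for the stack of stable gauged maps with $n$ markings and class $d$.
\end{definition}

There are evaluation maps $\ev_a:\cM_n(d)\to\ol I_0$ for $a\ge1$, and $\ev_0:\cM_n(d)\to\ol I_s$. As in \cite{AGV}, we include the inversion of the band in the map $\ev_0$ at the output.

\begin{remark}\label{compare} {\rm (Special cases)}
For $s=0$ we obtain the $K_0$-quotient of the stack of twisted stable maps to $Y_0$. For $s=1$, $G_0=1$ and $G_1=K$ we obtain the affine gauged maps of \cite{NWZ,Wo}. For any $s=1$ the definition involves only the diagram $\cX_1\subset\cX_0\to BK_0\to BK_1$ and the polarization. So it is intrinsic to the action of $K_0$ on the orbifold $Y_0$. For $s\geq 2$, condition (2) differs from the condition sketched in \cite{NWZ}. Where $\lambda_{j+1}$ vanishes we trivialize only the $K/G_j$-bundle, which leaves room for $G_j$-vortices.
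\end{remark}

\begin{theorem}\label{proper} {\rm (Properness)}
The union of the stacks $\cM_n(d)$ with fixed $n$ and bounded energy is an algebraic stack of finite type. The morphism
\[
(\ev_0,\eps):\cM_n(d)\to\ol I_s\times\bA^{s-1}
\]
is proper and of Deligne--Mumford type.
\end{theorem}

The proof occupies Section \ref{propersec}.

\subsection{Reduction in stages}

The usual obstruction theory of maps, relative to the stack of domains, gives a virtual class $[\cM_n(d)]^\vir$; see Section \ref{splitsec}. For $\alpha\in H(\ol I_0)^n$ and $\beta\in H(\ol M_{n,s})$ define
\begin{equation}\label{Phi}
\Phi^n(\alpha;\beta)=\sum_dq^d\;r\cdot(\ev_0,\eps)_*\Big(\big(f^*\beta\cup\textstyle\prod_{a=1}^n\ev_a^*\alpha_a\big)\cap[\cM_n(d)]^\vir\Big).
\end{equation}
We use Poincar\'e duality to regard each coefficient as an element of $H(\ol I_s\times\bA^{s-1})=H(\ol I_s)$. By Theorem \ref{proper}, and since energies are non-negative (Lemma \ref{energy}), $\Phi^n$ extends to a filtered map $U_0^n\times H(\ol M_{n,s})\to U_s$. For $s=0$ these are the structure maps of $U_0$.

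\begin{definition} {\rm (Quantum Kirwan morphisms)}
For $i<j$, let $\kappa_{ij}:U_i\to U_j$ be the family of maps \eqref{Phi} for the two-term chain $G_i\subset G_j$.
\end{definition}

When $Y_i$ is a variety and $G_j=K$, this is the quantum Kirwan morphism of \cite{NWZ,Wo} for the action of $K_i$ on $Y_i$, with coefficients extended to our Novikov ring.

\begin{theorem}\label{main} {\rm (Quantum reduction in stages)}
Each $\kappa_{ij}$ is a morphism of CohFT algebras, and the $\kappa_{ij}$ form a commutative simplex.
\end{theorem}

The proof is given in Section \ref{splitsec}. The conjecture of \cite{NWZ} is the case of the chain $1\subset G\subset K$ with $X$ projective.

For an even class $\alpha$ of positive filtration degree put
\[
\kappa_{ij}(\alpha)=\sum_{n\ge0}\frac1{n!}\kappa_{ij}^n(\alpha,\dots,\alpha;1).
\]
A stable gauged map without markings has positive energy, so $\kappa_{ij}(\alpha)$ again has positive filtration degree.

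\begin{corollary}\label{formal} {\rm (Composition of the non-linear maps)}
For $i<j<k$ we have $\kappa_{ik}(\alpha)=\kappa_{jk}(\kappa_{ij}(\alpha))$, and
\[
D_\alpha\kappa_{ik}=D_{\kappa_{ij}(\alpha)}\kappa_{jk}\circ D_\alpha\kappa_{ij}
\]
as homomorphisms of big quantum cohomology algebras. In particular, if $K=G\times G'$ and the quotients by $G$, $G'$ and $K$ are orbifolds, then the composites through $QH_{G'}(X\qu G)$ and through $QH_G(X\qu G')$ agree.
\end{corollary}

\begin{proof}
Put $\beta=1$ in \eqref{circP}, divide by $n!$, and sum over $n$ and $P$. With $\eta=\kappa_{ij}(\alpha)-\kappa_{ij}^0$ the result is
\[
\sum_{r,m}\frac1{r!\,m!}\kappa_{jk}^{r+m}(\eta,\dots,\eta,\kappa^0_{ij},\dots,\kappa^0_{ij};1)=\kappa_{jk}(\eta+\kappa_{ij}^0).
\]
Differentiation gives the second formula. The derivatives of a morphism of CohFT algebras are homomorphisms by \cite[Section 2]{NWZ}.
\end{proof}

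\begin{corollary} {\rm (Factorization into circle reductions)}
Let $K$ be a torus that acts with finite stabilizers on its semistable locus. Then its quantum Kirwan morphism is the composite of $\dim K$ quantum Kirwan morphisms, each for a circle acting on an orbifold.
\end{corollary}

\begin{proof}
Each $x\in X$ has a weight polyhedron $\Pi_x\subset\mathfrak k^\vee$, and finitely many polyhedra occur. Let $V_x$ be the direction space of $\Pi_x$. For a subtorus $G$, the point $x$ is $G$-semistable if and only if $\Pi_x$ meets $\mathfrak g^\perp$. Its stabilizer in $G$ is finite if and only if $V_x+\mathfrak g^\perp=\mathfrak k^\vee$.

Choose a complete flag of subtori whose annihilators are in general position with respect to all the $V_x$ and the linear spans of all the $\Pi_x$. Let $G$ be a member of the flag, and suppose that $V_x+\mathfrak g^\perp\ne\mathfrak k^\vee$. Then $\dim V_x+\dim\mathfrak g^\perp<\dim K$, so $\mathfrak g^\perp$ meets the span of $\Pi_x$ only in $0$. But $0\notin\Pi_x$, since $x$ has infinite stabilizer in $K$. Hence $x$ is $G$-unstable. So Theorem \ref{main} applies to the flag.
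\end{proof}

\begin{example} {\rm (Potential of a toric orbifold)}
Let $K=(\C^\times)^N$ act on $X=\C^N$, with a polarization whose semistable locus is $(\C^\times)^N$. Let $G\subset K$ be a subgroup for which $Y=X\qu G$ is an orbifold, and consider the chain $1\subset G\subset K$. The last quotient is a point. So $W_Y:=\kappa_{12}$ is a function on $QH_{K/G}(Y)$ with values in the Novikov ring. It is defined intrinsically by counting affine gauged maps to $Y$, including their sphere bubbles.

We compute $\kappa_{02}(0)$. The stack $\cM_0(d)$ is empty unless all $d_a\ge0$, and it has virtual dimension $\sum d_a-1$. For the basis vector $d=e_a$ it is a single unobstructed point, the map with $u_a=z$ and all other coordinates equal to $1$. Corollary \ref{formal} now gives
\[
W_Y(\tau)=q^{e_1}+\dots+q^{e_N},\qquad \tau=\kappa_{01}(0).
\]
The right side is the Givental--Hori--Vafa potential. This is a closed-string counterpart of the theorems on disc potentials of Chan--Lau--Leung--Tseng \cite{CLLT} and Woodward--Xu \cite{WX}.
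\end{example}

\section{Properness of the moduli stack}\label{propersec}

In this section we prove Theorem \ref{proper}.

\subsection{Openness and boundedness}

\begin{lemma}\label{energy} {\rm (Energy of a component)}
Suppose that $u$ satisfies (1) and (2) of Definition \ref{gauged}, and let $\ell^+(v)=j$. Then $\cC_v$ has non-negative energy. The energy is zero if and only if $u(\cC_v)\subset\cX_j$ and the induced map to the coarse space of $Y_j$ is constant.
\end{lemma}

\begin{proof}
Trivialize the $K_j$-bundle, so that $\cC_v$ maps to $[X/G_j]$. Since $u(w_v)$ is semistable, some $G_j$-invariant section $\sigma$ of a power of $L$ is non-zero there. So the energy is non-negative. If it is zero then $u^*\sigma$ has no zeros, and $\cC_v$ maps to the affine open subset $\{\sigma\neq 0\}$ of the coarse space. The converse is clear.
\end{proof}

Let $\fM_n^\tw$ be the smooth stack of twisted rooted curves \cite{Ol}. Let $\cN_n$ be the stack of representable maps from such curves to $\cX_0$. It is algebraic and locally of finite type \cite{HR}.

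\begin{lemma}\label{open} {\rm (Openness)}
$\cM_n(d)$ is an open substack of $\cN_n\times_{\fM_n}\fS_{n,s}$.
\end{lemma}

\begin{proof}
The conditions are constructible, so it suffices to show that they pass from the special fiber of a family over $R$ to the generic fiber.

The level can only rise under specialization, and $\cX_j$ is open. The level of a marking or of the root is fixed. The level of a persisting node is also constant, because there each $\lambda_j$ is $0$ or $\infty$. This gives (1).

A generic component with $\ell^+=j$ specializes to a tree of components with $\ell^+\le j$. The $K_j$-bundle is trivial on each of them, hence on the tree. The trivial bundle on a genus zero curve is rigid, which gives (2).

A generic component of energy zero specializes to a tree of components of energy zero, by Lemma \ref{energy}. Suppose that it has fewer than three special points. By stability of the special fiber, it has exactly two, and the tree is a chain of components with non-degenerate scalings. Such a scaling is also non-degenerate on the generic component. This gives (3).
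\end{proof}

\begin{lemma}\label{bounded} {\rm (Boundedness)}
Stable gauged maps with $n$ markings and energy at most $E$ form a stack of finite type.
\end{lemma}

\begin{proof}
Choose $N_0$ divisible by the orders of all stabilizers of $G_j$ on $X_j$, for all $j$. The orders of the isotropy groups of $\cC$ divide $N_0$, so the energy of each component lies in $\frac1{N_0}\Z$. A component without children has positive energy or carries a marking. This bounds their number, and hence also the number of components with several children. A component with one child has positive energy, a marking, or a non-degenerate scaling, and a path from the root contains at most $s$ components of the last kind. So only finitely many types of twisted scaled curves occur.

It remains to bound the map on a single component, with $\ell^+=j$ say. It is given by a $G_j$-bundle $Q$ and a section of $Q\times_{G_j}X$ that is generically stable. Fix a faithful representation $V$ of $G_j$ with trivial determinant. By \cite[Proposition 2.18]{MFK} there is an $N$ such that, for every $b$, all points of $X_j\times\P(\Lambda^bV)$ are stable for $L^N\boxtimes\cO(1)$. A subbundle $V'\subset V_Q$ of rank $b$ lifts $u$ to $[X\times\P(\Lambda^bV)/G_j]$. Pulling back an invariant section as in Lemma \ref{energy} gives
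\[
\deg V'\le N\deg u^*L\le NE.
\]
Since $V_Q$ has degree zero, the bundles $V_Q$ form a bounded family. So do their reductions $Q$ to $G_j$, which are sections of affine bundles. Finally, embed $X$ equivariantly in a projective space $\P(W)$ by a power of $L$. The section is then a line subbundle of $W_Q$ of bounded degree, and these form a bounded family.
\end{proof}

\subsection{Three extension results}

A \emph{twisted model} is a twisted curve over $R$ whose coarse space is a model in the sense of Remark \ref{discs}.

\begin{lemma}\label{extend} {\rm (Extension and descent of maps to $\cA_j$)}
Let $p$ be a smooth untwisted point of the special fiber of a twisted model $\cC$.
\begin{enumerate}
\item Morphisms $\cC-\{p\}\to\cA_j$, and isomorphisms between them, extend uniquely over $p$.
\item Let $c:\cC'\to\cC$ be a morphism of twisted models that contracts a tree to $p$ and forgets the stack structure along the markings passing through $p$. The tree may consist of a single point. If a morphism $\cC'\to\cA_j$ has trivial $K_j$-bundle on $c^{-1}(p)$, then it descends to $\cC$ near $p$.
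\end{enumerate}
\end{lemma}

\begin{proof}
Choose an embedding $K_j\subset GL(V)$. A map to $\cA_j$ is a vector bundle together with a section of an associated bundle with fiber $GL(V)\times_{K_j}A_j$. This fiber is affine because $K_j$ is reductive.

On a regular surface, vector bundles and functions extend uniquely over a point. This proves (1); compare \cite{CTS}.

In (2) the isotropy groups act trivially on the bundle, so we may pass to coarse spaces near $p$. The scheme-theoretic fiber $T$ over $p$ is a point or a reduced curve of genus zero. Its ideal $J$ is generated by functions from $\cC$, so $H^1(T,J^m/J^{m+1})=0$ for all $m$. A trivialization of the vector bundle on $T$ therefore lifts to all infinitesimal neighborhoods of $T$. By the theorem on formal functions the vector bundle is a pull-back. The section descends because $c_*\cO=\cO$.
\end{proof}

Let $Z$ be a proper Deligne--Mumford stack over $R$ with projective coarse space, and let $g$ be a rational map from $\P^1_F$ to $Z$. Let $\cD(g)$ be the finite set of discs on whose components $g$ induces a non-constant map to the coarse space. On a given model, the map to the coarse space is regular at a closed point if and only if no disc of $\cD(g)$ is contracted to that point.

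\begin{lemma}\label{AV} {\rm (Twisted stable reduction)}
\begin{enumerate}
\item Suppose that $g$ is a twisted stable map with root $\infty$ and set of markings $S\subset F$. Then it extends uniquely to a twisted stable map over $R$. The discs of the extension are the members of $\cD(g)$ and the joins of elements of $\cD(g)\cup S$.
\item Over an open subset of a given model, there is at most one twisted structure with a representable extension of $g$, up to unique isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence and uniqueness in (1) are \cite[Theorem 1.4.1]{AV}. The coarse map is again stable, so its domain is the smallest model on which it is regular. For (2), let $C$ be the open subset and $\cC$ a twisted structure on it. The map $\cC\to C\times_RZ$ is representable, proper and quasi-finite, hence finite. Since $\cC$ is normal, it is the normalization of $C\times_RZ$ in the generic point of $C$.
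\end{proof}

\subsection{The valuative criterion}

\begin{proposition}\label{valuative} {\rm (Existence and uniqueness of limits)}
Let a stable gauged map over $F$ be given, together with an extension of $(\ev_0,\eps)$ over $R$. After a finite extension of $F$, the gauged map has a compatible stable extension over $R$. This extension is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a smooth generic curve.}
A generic component with $\ell^-=i$ and $\ell^+=j$ is itself a stable gauged map for the chain $G_i\subset\dots\subset G_j$. Its root is its root point, its markings are its other special points, and all of its scalings are non-degenerate. We extend the components in turn, starting from the root. The extension of a component supplies the extension of $\ev_0$ for each of its children. The extensions glue along their gerbes to a stable gauged map, whose domain lies in $\fS_{n,s}$ by Proposition \ref{points}. Conversely, any stable extension restricts to stable extensions of the components.

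So we may assume that the generic coarse curve is $\P^1_F$, with $z_0=\infty$ and $\lambda_j=c_j\,dz$. Put
\[
0=\rho_0<\rho_1\le\dots\le\rho_s<\rho_{s+1}=\infty,\qquad\rho_j=1/|c_j|\ \text{ for }1\le j\le s.
\]
Let $S_j\subset F$ consist of the markings and of the finitely many points that $u$ maps outside $\cX_j$. Then $S_0\subset\dots\subset S_s$.

\smallskip
\emph{Step 2: Construction of the limit.}
For $j=s,\dots,1$ we construct a twisted model $\cC_j$ of $(\P^1_F,\infty)$ and a finite set $\Sigma_j$ of smooth untwisted points of its special fiber, with the following properties.
\begin{enumerate}
\item[(a)] All discs of $\cC_j$ have radius at least $\rho_j$. The points of $\Sigma_j$ are residue classes of discs of radius $\rho_j$, and these classes contain $S_j$.
\item[(b)] The map $u$ extends to a representable morphism $\cC_j-(\Sigma_j\cup S_j)\to\cX_j$.
\end{enumerate}
A last step, $j=0$, will produce the limit.

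To begin, put $\cC_{s+1}=\Spec R$. Let $\Sigma_{s+1}$ be its closed point, which we regard as a class containing all of $F$. The generic map to $\cA_s$ is constant, because its $K_s$-bundle is trivial and $A_s$ is affine. So the extension of $\ev_0$ extends it to a morphism $a_s:\cC_{s+1}\to\cA_s$.

Suppose that $j<s$ and that $\cC_{j+1}$ has been constructed. The map $u$ gives a morphism $\cC_{j+1}-\Sigma_{j+1}\to\cA_j$. Here we use that the isotropy groups of the markings lie in $G_0$, so that this morphism does not see their stack structure. By Lemma \ref{extend}(1) it extends to $a_j:\cC_{j+1}\to\cA_j$.

For any $j\le s$ we now form
\[
Z_j=\cC_{j+1}\times_{\cA_j}\cX_j.
\]
This is a proper Deligne--Mumford stack over $R$. Its coarse space is projective, since a power of $L$ descends to a relatively ample bundle. The map $u$ defines a rational map $g_j$ from $\P^1_F$ to $Z_j$, which becomes a representable morphism once the points of $S_j$ are given a suitable stack structure. Put $\cD_j=\cD(g_j)$. This set contains the discs of $\cC_{j+1}$. By (b), its other members lie in the classes $\Sigma_{j+1}$.

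For $j\ge1$, let $T_j$ be the set of discs of radius $\rho_j$ that contain an element of $\cD_j\cup S_j$. We make two definitions.
\begin{itemize}
\item The discs of $\cC_j$ are the members of $T_j$, the members of $\cD_j$ of radius greater than $\rho_j$, and their joins.
\item $\Sigma_j$ consists of those residue classes of members of $T_j$ that contain an element of $\cD_j\cup S_j$.
\end{itemize}
The set of discs is non-empty. Otherwise $j=s$, and the generic map has energy zero and no markings, which contradicts its stability.

To obtain the twisted structure, choose two auxiliary markings in each disc of $T_j$. We take them in distinct residue classes that do not belong to $\Sigma_j$. Apply Lemma \ref{AV}(1) to $g_j$, with these markings and $S_j$. The resulting model has the discs listed above, together with further discs inside the classes $\Sigma_j$. Contract the latter and forget all markings. This gives $\cC_j$, a morphism $\cC_j\to\cC_{j+1}$, and an extension of $u$ away from $\Sigma_j\cup S_j$.

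If $j<s$, all new discs lie in the classes $\Sigma_{j+1}$. So by Lemma \ref{AV}(2), the morphism $\cC_j\to\cC_{j+1}$ is an isomorphism away from $\Sigma_{j+1}$, compatible with $u$. Over $\Sigma_{j+1}$, the isotropy groups of $Z_j$ are stabilizers in $G_j$. So there the isotropy groups of $\cC_j$ embed in $G_j$. This proves (a) and (b).

Finally, for $j=0$ let $\cC=\cC_0$ be the stable extension of $g_0$ with markings $S_0$, and put $\Sigma_0=\emptyset$. Projection from $Z_0$ gives a representable morphism $u:\cC\to\cX_0$. By the uniqueness in Lemma \ref{extend}(1), the induced map $\cC\to\cA_j$ is the pull-back of $a_j$ for every $j$. The evaluation at the root is the prescribed one, because $\ol I_s$ is separated over $\cA_s$.

\smallskip
\emph{Step 3: The limit is a stable gauged map.}
The markings, and the discs of $\cC$ of radius less than $\rho_j$, lie in the classes $\Sigma_j$. So the scalings extend, by Lemma \ref{limit}.

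Let $x$ be a point of the special fiber, and let $j$ be the index for which $x$ lies over $\Sigma_{j+1}$ but not over $\Sigma_j$. Then $\ell(x)\le j$ and $u(x)\in\cX_j$, and the isotropy group of $x$ embeds in $G_j$. If $x$ is twisted and $j\geq 1$, then $x$ is a node or the root of $\cC_j$, so $\ell(x)=j$. This proves condition (1) of Definition \ref{gauged}. A component with $\ell^+=j$ has radius in $[\rho_j,\rho_{j+1})$. It is contracted in $\cC_{j+1}$, so its $K_j$-bundle is trivial. This proves condition (2).

Let $v$ be a component of energy zero with $\ell^+(v)=j$. By Lemma \ref{energy}, $u(\cC_v)\subset\cX_j$ and $v\notin\cD_j$. If $j=0$, or if the radius of $v$ exceeds $\rho_j$, then $v$ is a join of two other discs or markings. So it has at least three special points. Otherwise $v\in T_j$. Then $\lambda_j$ is non-degenerate on $v$, and $v$ carries a point $p\in\Sigma_j$. Suppose that $p$ is not special in $\cC$. Then no marking specializes to $p$, and $u$ maps a neighborhood of $p$ into $\cX_j$. So the class $p$ contains no element of $\cD_j\cup S_j$, contrary to the definition of $\Sigma_j$. Hence $v$ has at least two special points. This proves condition (3).

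\smallskip
\emph{Step 4: Uniqueness.}
Let $(\cC',u')$ be any stable extension. For $j\geq1$, let $\cC'_j$ be obtained from $\cC'$ by contracting the discs of radius less than $\rho_j$ and forgetting the markings. Let $\Sigma'_j$ consist of those points on the components of radius $\rho_j$ which, in $\cC'$, are markings, are nodes leading to children, or are mapped outside $\cX_j$. We show by descending induction that $(\cC'_j,\Sigma'_j,u')$ agrees with $(\cC_j,\Sigma_j,u)$. The induction starts with $\cC'_{s+1}=\Spec R$.

Assume this for $j+1$. The fibers of $\cC'\to\cC_{j+1}$ over $\Sigma_{j+1}$ have level at most $j$, so the $K_j$-bundle is trivial on them. By Lemma \ref{extend}, the map $\cC'\to\cA_j$ is the pull-back of $a_j$. For $j=s$ the same conclusion holds because this map is constant on fibers and is prescribed at the root. Thus $g_j$ extends over $(u')^{-1}(\cX_j)$. This open set contains the special fiber of $\cC'_j$, except possibly for $\Sigma'_j$. It follows that each element of $\cD_j\cup S_j$ is a disc of $\cC'_j$ or lies in a class of $\Sigma'_j$.

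We claim that, conversely, each class $p\in\Sigma'_j$ contains an element of $\cD_j\cup S_j$. Suppose not. Then no marking specializes to $p$, and the map from $\cC'_j$ to the coarse space of $Z_j$ is regular at $p$. Trivialize the $K_j$-bundle over the completed local ring at $p$. Choose a $G_j$-invariant section $\sigma$ of a power of $L$ that is non-zero at the image of $p$ in the coarse space of $Y_j$. Then $(u')^*\sigma$ has no zeros on the punctured neighborhood of $p$. There are two cases.
\begin{itemize}
\item No component of $\cC'$ is contracted to $p$. A section of a line bundle on a surface has no isolated zero, so $u'(p)\in\cX_j$. This contradicts $p\in\Sigma'_j$.
\item A tree is contracted to $p$. The divisor of $(u')^*\sigma$ is effective and supported on this tree. It has non-negative degree on each component, by Lemma \ref{energy}. The intersection form of a contracted curve is negative definite, so the divisor is zero. A component of the tree without children then has energy zero and one special point. This contradicts stability.
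\end{itemize}
This proves the claim. It follows that $\Sigma'_j=\Sigma_j$ as sets of residue classes, and that every disc of $\cC_j$ is a disc of $\cC'_j$.

Now let $v$ be a disc of $\cC'_j$ that does not belong to $\cD_j\cup T_j$. It is not a disc of $\cC_{j+1}$, so $\ell^+(v)=j$. It carries no point of $\Sigma'_j$, so it maps into $\cX_j$ and has energy zero. Its radius cannot be $\rho_j$, for it would then have only one special point. So it has neither markings nor a non-degenerate scaling, and by stability it is the join of two of its children. By induction on the radius, every disc of $\cC'_j$ is a disc of $\cC_j$. Lemma \ref{AV}(2) identifies the twisted structures and the maps, which completes the inductive step.

Finally, for $j=0$ the same descent argument gives a morphism $\cC'\to Z_0$. It is a twisted stable map, by Lemma \ref{energy} and the stability of $u'$. So it agrees with $\cC_0$ by Lemma \ref{AV}(1).
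\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Lemmas \ref{open} and \ref{bounded} give the first assertion. Proposition \ref{valuative} shows that $(\ev_0,\eps)$ is separated and universally closed. Its relative automorphism groups are then proper. They are also affine, being built from automorphisms of a genus zero twisted curve and of a $K$-bundle. So they are finite.
\end{proof}

\section{Splitting of the virtual class}\label{splitsec}

In this section we prove Theorem \ref{main}. Our stacks are not Deligne--Mumford, because of the residual group actions. We therefore use the formalism of Khan \cite{Kh} for the Borel--Moore homology of derived Artin stacks. We need the following properties.

A quasi-smooth morphism $p$ has a bivariant fundamental class, and hence Gysin maps $p^!$ after any base change. These are compatible with composition, products and cap products. With rational coefficients they commute with push-forward along proper morphisms of Deligne--Mumford type. Over a smooth base, the bivariant class corresponds under Poincar\'e duality to the virtual class of the source, which for a local complete intersection is its fundamental cycle. For morphisms of Deligne--Mumford type, the construction recovers that of Behrend--Fantechi \cite{BF}.

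Give $\cN_n$ its structure as an open substack of a derived mapping stack \cite{HLP}. Its tangent complex over $\fM_n^\tw$ is $R\pi_*u^*T_{\cX_0}$, where $\pi$ is the projection of the universal curve. This complex has amplitude in $[-1,1]$. The morphism $\fM_n^\tw\to\fM_n$ is a flat morphism between smooth stacks. So $p:\cN_n\to\fM_n$ is quasi-smooth. We define
\[
[\cM_n(d)]^\vir=\big(p^![\fS_{n,s}]\big)\big|_{\cM_n(d)}.
\]
In the special cases of Remark \ref{compare}, this is the virtual class used in \cite{AGV} and in \cite{Wo}.

Let $\gamma:\fP\to\fS_{n,s}$ be one of the gluing morphisms of Definition \ref{gluing}, with $k$ lower curves. Let $i$ be the level of the $k$ new nodes, so that $i=0$ for $\gamma_I$ and $i=1$ for $\gamma_{P,m}$. Write $\cM$ for the union of the $\cM_n(d)$ over all $d$. Write $\cM^+$ for the corresponding stack for the upper curve and the chain $G_i\subset\dots\subset G_s$. Write $\cM^a$ for the stack for the $a$-th lower curve and the chain $G_0\subset\dots\subset G_i$.

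\begin{lemma}\label{cut} {\rm (Cutting at a level)}
Gluing identifies $\cM^+\times_{\ol I_i^{\,k}}\prod_a\cM^a$ with $\cM\times_{\fS_{n,s}}\fP$, up to nilpotents. Under this identification,
\[
p^![\fP]=r_1\cdots r_k\;\Delta^!\Big([\cM^+]^\vir\times\prod_a[\cM^a]^\vir\Big).
\]
Here $r_a$ is the order of the isotropy group at the $a$-th new node, and $\Delta$ is the diagonal of $\ol I_i^{\,k}$.
\end{lemma}

\begin{proof}
Let $\fN$ be the product of the stacks of rooted curves underlying the factors of $\fP$. Put $\fN^\tw=\fN\times_{\fM_n}\fM_n^\tw$. The local equation of the $a$-th node on $\fM_n$ pulls back to $t_a^{r_a}$, where $t_a$ is its local equation on $\fM^\tw_n$ \cite{Ol}. So the reduction $\fN'$ of $\fN^\tw$ is smooth, and
\[
[\fN^\tw]=r_1\cdots r_k\,[\fN'].
\]
Since $\fN$ is smooth, this is an identity of bivariant classes over $\fN$. It therefore persists after composing with the class of $\cN_n\to\fM_n^\tw$ and changing the base to $\fP$.

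Over $\fN'$ the universal twisted curve is the push-out of its pieces along the gerbes at the new nodes \cite[Section 5]{AGV}. Derived mapping stacks turn such push-outs into fiber products. Hence
\[
\cN_n\times_{\fM_n^\tw}\fN'=\cN^+\times_{\ol I^{\,k}}\prod_a\cN^a
\]
as derived stacks over $\fN$. Here $\cN^+$ and $\cN^a$ are the stacks of maps from the pieces, and $\ol I$ is the stack of all representable maps from $\mu_r$-gerbes to $\cX_0$. The stack $\ol I$ is smooth, since these gerbes have no higher coherent cohomology. By functoriality, the Gysin map from $\fN$ to the right side is $\Delta^!$ applied to the product of the Gysin maps of the pieces.

It remains to match the open conditions. Each condition of Definition \ref{gauged} concerns a single point or a single component. Cutting preserves the special points and the non-degenerate scalings of each component. It also preserves the subgroup attached to each point by its level. So the glued map is a stable gauged map if and only if all of its pieces are. In that case the new nodes evaluate in the open substack $\ol I_i$ of $\ol I$.
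\end{proof}

\begin{corollary}\label{term} {\rm (Contribution of a divisor)}
If $[\cM_n(d)]^\vir$ is replaced by $p^!\gamma_*[\fP]$ and the ratios $\eps$ are restricted to the values they take on $\fP$, then \eqref{Phi} becomes
\[
\Phi^+\big(\Phi^{(1)}(\alpha_{I_1};\cdot),\dots,\Phi^{(k)}(\alpha_{I_k};\cdot);\cdot\big)(\iota^*\beta).
\]
Here $\Phi^+$ and $\Phi^{(a)}$ are the maps \eqref{Phi} for the upper and lower pieces, and $\iota$ is the stabilized gluing map. In the case of $\gamma_I$, the inputs $\alpha_{I^c}$ are passed directly to $\Phi^+$.
\end{corollary}

\begin{proof}
The morphism $\gamma$ is finite, so $p^!$ commutes with $\gamma_*$. Apply Lemma \ref{cut}, and push forward first to $\cM^+$. This projection is a base change of the product of the maps $\ev_0:\cM^a\to\ol I_i$. These are proper in each class $d$ by Theorem \ref{proper}, since the lower curves have at most one scaling. So the push-forward is $[\cM^+]^\vir$ capped with the pull-backs of the classes $\Phi^{(a)}$. The factor $r_a$ in Lemma \ref{cut} is the factor $r$ in the definition of $\Phi^{(a)}$. Finally, the classes $d$ add under gluing, and $f\circ\gamma$ is the composite of $\iota$ with the stabilizations of the pieces.
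\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounded}, each of the sums of divisors below has finitely many terms that meet the image of $\cM_n(d)$.

First take a two-term chain. Let $\sum n_ID_I+\sum n_PD_P$ be a Cartier divisor with class $\delta$. By Proposition \ref{divisors}(2),
\[
f^*\delta\cap[\fS_{n,1}]=\sum_In_I\,\gamma_{I*}[\fP_I]+\sum_{P,m}\frac{n_P}{m!}\,\gamma_{P,m*}[\fP_{P,m}],
\]
where $\fP_I$ and $\fP_{P,m}$ are the sources of the gluing morphisms. Apply $p^!$ and Corollary \ref{term}. In the first sum the lower piece gives a structure map of the source algebra. In the second sum the upper piece gives a structure map of the target algebra. The result is the identity in Definition \ref{algebra}(1). Symmetry in the inputs is clear. So every $\kappa_{ij}$ is a morphism of CohFT algebras.

Now let $s\ge2$. For a subset $J\subset\{0,\dots,s\}$, write $\Phi_J$ for the maps \eqref{Phi} of the chain $(G_j)_{j\in J}$. The push-forward in \eqref{Phi} is proper over $\bA^{s-1}$, so it commutes with Gysin restriction to any affine subspace of $\bA^{s-1}$. Such a restriction does not change a class in $H(\ol I_s\times\bA^{s-1})=H(\ol I_s)$. We restrict in two ways.

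Let $0<j<s$. Where $\eps_j\ne0$, the scaling $\lambda_j$ is determined by $\lambda_{j+1}$, and no point has level $j$. So this part of $\fS_{n,s}$ is $\fS_{n,s-1}\times\C^\times$, and the gauged maps over it are those of the chain with $G_j$ omitted. Restriction to $\eps_j=1$ gives
\begin{equation}\label{merge}
\Phi_{\{0,\dots,s\}}(\alpha;\beta)=\Phi_{\{0,\dots,s\}-\{j\}}(\alpha;\beta|_{\eps_j=1}).
\end{equation}

On the other hand, by Proposition \ref{divisors}(1) the Gysin restriction of $[\fS_{n,s}]$ to $\eps_1=0$ is $\sum_{P,m}\frac1{m!}\gamma_{P,m*}[\fP_{P,m}]$. Corollary \ref{term} and \eqref{circP} give
\begin{equation}\label{split}
\Phi_{\{0,\dots,s\}}(\alpha;\beta)=(\Phi_{\{1,\dots,s\}}\circ\kappa_{01})(\alpha;\beta).
\end{equation}

Both identities hold equally for every subchain. Let $J$ be a chain $i=j_0<\dots<j_t=j$. Repeated use of \eqref{split} shows that the composite of the morphisms $\kappa_{j_{b-1}j_b}$ is $\Phi_J$. Repeated use of \eqref{merge} shows that $\Phi_J$, applied to the restriction of a class $\beta\in H(\ol M_{n,j-i})$, equals $\Phi_{\{i,\dots,j\}}$ applied to $\beta$. The latter does not depend on $J$, so the simplex is commutative.
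\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Be} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem{CLLT} K.~Chan, S.-C.~Lau, N.~C.~Leung and H.-H.~Tseng, \emph{Open Gromov--Witten invariants, mirror maps, and Seidel representations for toric manifolds}, Duke Math. J. 166 (2017).

\bibitem{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979).

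\bibitem{GS} A.~R.~Gaio and D.~Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3 (2005).

\bibitem{Go} E.~Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem{GSW} E.~Gonz\'alez, P.~Solis and C.~Woodward, \emph{Properness for scaled gauged maps}, J. Algebra 490 (2017); arXiv:1606.01383.

\bibitem{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019).

\bibitem{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).

\bibitem{Kh} A.~A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{MW} S.~Ma'u and C.~Woodward, \emph{Geometric realizations of the multiplihedra}, Compos. Math. 146 (2010).

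\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{NWZ} K.~L.~Nguyen, C.~Woodward and F.~Ziltener, \emph{Morphisms of CohFT algebras and quantization of the Kirwan map}, in Symplectic, Poisson, and Noncommutative Geometry, MSRI Publ. 62, 2014; arXiv:0903.4459.

\bibitem{Ol} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).

\bibitem{Wo} C.~Woodward, \emph{Quantum Kirwan morphism and Gromov--Witten invariants of quotients I, II, III}, Transform. Groups 20 (2015).

\bibitem{WX} C.~Woodward and G.~Xu, \emph{An open quantum Kirwan map}, arXiv:1806.06717.

\bibitem{Zi} F.~Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. 230 (2014).

\end{thebibliography}

\end{document}
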